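\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Haus}{\mathcal H}
\newcommand{\de}{\mathrm d}
\newcommand{\dcc}{d_{\mathrm{cc}}}
\newcommand{\sfcc}{\mathbb S_{\mathrm{cc}}}
\newcommand{\bcc}{\mathbb B_{\mathrm{cc}}}
\newcommand{\abn}{\mathrm{Abn}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Rectifiability of sub-Finsler spheres]{A short proof of the rectifiability of sub-Finsler spheres in free-Carnot groups of step 2}
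\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of Le Donne and Nalon: in free-Carnot groups of step $2$, sub-Finsler spheres are Euclidean rectifiable of codimension one. The proof moves points by linear maps of the first stratum and uses neither geodesics nor the structure of the abnormal set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A sub-Finsler distance on a Carnot group need not be Lipschitz in the Euclidean sense, even away from the diagonal, and its spheres may have cusps; see \cite{BL,LG}. Such behaviour requires abnormal geodesics: without them, balls are Lipschitz domains \cite[Theorem~1.2]{LG}. The question of whether spheres are nevertheless rectifiable appears in the work of Breuillard and Le Donne on the asymptotic geometry of nilpotent groups \cite{BL}. The relevant notion includes finiteness of the measure.

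\begin{definition}[Euclidean rectifiability]\label{def_rect}
A subset $S$ of a Riemannian manifold is \emph{Euclidean $k$-rectifiable} if its Hausdorff measure $\Haus^k(S)$ is finite and $S$ is covered, up to an $\Haus^k$-null set, by countably many Lipschitz images of measurable subsets of $\R^k$.
\end{definition}

For compact $S$, the choice of the Riemannian metric is irrelevant. Our purpose is to give a new proof of the following result of Le Donne and Nalon \cite[Theorem~1.2]{LN}.

\begin{theorem}\label{main}
In every sub-Finsler free-Carnot group $\G$ of step $2$ and topological dimension $d$, the unit sphere
\[
\sfcc:=\{g\in\G : \dcc(0_\G,g)=1\}
\]
of the Carnot-Carath\'eodory distance is Euclidean $(d-1)$-rectifiable.
\end{theorem}

The terminology is recalled in Section~\ref{setting}, and the proof is completed in Section~\ref{final}. The proof in \cite{LN} has two main parts. In the first, the description of the abnormal set as an algebraic variety of codimension $3$, taken from \cite{Sard}, is combined with a theorem on Minkowski content to measure its tubular neighbourhoods. In the second, one shows that a geodesic ending far from the abnormal set passes through a quantitatively independent family of points, and one modifies the geodesic at those points to bound the Lipschitz constant of $d_0:=\dcc(0_\G,\cdot)$. The area formula joins the two parts.

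Our strategy is to work with the endpoint alone. Since the group is free, every linear map of the first stratum extends to an endomorphism of $\G$, and this endomorphism multiplies $d_0$ by at most the norm of the map. Together with left and right translations, these maps move a point $g$ in all directions, at a cost governed by the least singular value $\sigma(g)$ of an explicit linear operator. This gives
\[
|d_0(h)-d_0(g)|\le C\,\frac{|h-g|}{\sigma(g)}
\]
on bounded sets (Proposition~\ref{lip}). Next, $1/\sigma$ is locally integrable, by Tonelli's theorem and the integrability of $1/|w|$ near the origin of the plane (Proposition~\ref{integrable}). Counting cubes then bounds the measure of the sphere (Proposition~\ref{covering}). Beyond basic measure theory, the only result we use is the Chow--Rashevskii theorem.

Several ideas come from earlier work. The plan of integrating a Lipschitz bound that degenerates on a small set is that of \cite{LN}, where conjugation by horizontal vectors is also used. The description of the sphere as a graph along dilation orbits comes from \cite{LG}. Moreover, \cite[Theorem~1.3]{LG} shows that a homogeneous distance is Lipschitz near the points of the sphere at which left and right horizontal translations and dilations generate all directions. Proposition~\ref{lip} is a quantitative variant of that criterion, with arbitrary linear maps in place of dilations. The proof of Proposition~\ref{integrable} adapts the ``invertibility via distance'' argument for random matrices \cite[Lemma~3.5]{RV}; see \cite{V} for the symmetric case. The cube count follows the usual proof of Eilenberg's coarea inequality \cite[2.10.25]{Federer}. Statements of \cite{LG,LN} are numbered as in their arXiv versions.

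Freeness is essential to our argument, which does not settle the conjectures of \cite{LN} on general Carnot groups.

\section{Free-Carnot groups of step 2 in matrix form}\label{setting}

Let $n\ge2$ and let $\so(n)$ be the space of real skew-symmetric $n\times n$ matrices. For column vectors $v,w\in\R^n$, set $v\wedge w:=vw^T-wv^T$. The \emph{free-Carnot group of step $2$ and rank $n$} is $\G:=\R^n\times\so(n)$ with the product
\begin{equation}\label{prod}
(x,Y)*(x',Y'):=\left(x+x',\,Y+Y'+\tfrac12\,x\wedge x'\right).
\end{equation}
Its dimension is $d=n(n+1)/2$. We identify $v\in\R^n$ with $(v,0)$ and $U\in\so(n)$ with $(0,U)$.

Fix any norm $\|\cdot\|_{\mathrm{sf}}$ on $\R^n$. An absolutely continuous curve $t\mapsto(x(t),Y(t))$ is \emph{horizontal} if $\dot Y=\frac12\,x\wedge\dot x$ almost everywhere, and its \emph{length} is $\int\|\dot x\|_{\mathrm{sf}}\,\de t$. The \emph{Carnot-Carath\'eodory distance} $\dcc$ between two points is the infimum of the lengths of the horizontal curves joining them. It is left-invariant and, by the Chow--Rashevskii theorem \cite{Montgomery}, it is finite and induces the usual topology. Hence $d_0:=\dcc(0_\G,\cdot)$ is continuous and vanishes only at $0_\G$. With the \emph{dilations} $\delta_t(x,Y):=(tx,t^2Y)$, $t>0$, it satisfies
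\begin{equation}\label{homogeneous}
d_0(g*h)\le d_0(g)+d_0(h),\qquad d_0(\delta_tg)=t\,d_0(g).
\end{equation}
In particular, the ball $\bcc:=\{d_0\le1\}$ is compact.

We write $|\cdot|$ for the Euclidean norm of vectors and the Frobenius norm of matrices, so that $|AB|\le|A|\,|B|$. To $g=(x,Y)\in\G$ we attach the $n\times(n+1)$ matrix
\[
M_g:=(\,x\mid Y\,),
\]
and we give $\G$ the Euclidean norm $|g|:=|M_g|$. Diameters and Hausdorff measures refer to this norm. Cubes and Lebesgue measure refer to the coordinates $x_i$ and $Y_{ij}$, $i<j$. The letter $C$ denotes positive constants that may change from line to line. They depend only on $n$, on $\|\cdot\|_{\mathrm{sf}}$, and on the radius $R$ when one is specified.

We shall move points in the following two ways.

\begin{lemma}\label{moves}
Let $(x,Y)\in\G$. For every $n\times n$ matrix $A=I+H$, all $u,v\in\R^n$, and every $U\in\so(n)$, we have
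\begin{align}
d_0(Ax,\,AYA^T)&\le(1+C|H|)\,d_0(x,Y),\label{linear}\\
d_0(x+u,\,Y+v\wedge x+U)&\le d_0(x,Y)+C\left(|u|+|v|+|U|^{1/2}\right).\label{translate}
\end{align}
\end{lemma}

\begin{proof}
Since $A(x\wedge\dot x)A^T=Ax\wedge A\dot x$, the map $(x,Y)\mapsto(Ax,AYA^T)$ sends horizontal curves to horizontal curves. It fixes $0_\G$, and $\|A\dot x\|_{\mathrm{sf}}\le(1+C|H|)\|\dot x\|_{\mathrm{sf}}$. This proves \eqref{linear}.

By \eqref{prod}, we have
\begin{gather*}
v*(x,Y)*(-v)=(x,Y+v\wedge x),\\
\tfrac u2*(x,Y)*\tfrac u2=(x+u,Y),\qquad (x,Y)*U=(x,Y+U).
\end{gather*}
Apply these three operations in this order. Then \eqref{translate} follows from \eqref{homogeneous}, because continuity and homogeneity give $d_0(w)\le C|w|$ for $w\in\R^n$ and $d_0(U)\le C|U|^{1/2}$.
\end{proof}

\section{A singular value and the Lipschitz constant}\label{section_lip}

For $g\in\G$, we define
\begin{equation}\label{def_sigma}
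\sigma(g):=\min\left\{|\omega M_g| : \omega\in\so(n),\ |\omega|=1\right\},
\end{equation}
and we set $\Sigma:=\{\sigma=0\}$. The function $\sigma$ is a minimum of $1$-Lipschitz functions that vanish at $0_\G$, so it is $1$-Lipschitz and $\sigma(g)\le|g|$. A point $(x,Y)$ lies in $\Sigma$ exactly when $\omega x=0$ and $\omega Y=0$ for some nonzero $\omega\in\so(n)$. Thus the closed set $\Sigma$ is invariant under dilations.

\begin{proposition}\label{lip}
For every $R>0$ there is a constant $C$ such that
\[
\sigma(g)\,|d_0(h)-d_0(g)|\le C\,|h-g|\qquad\text{whenever } |g|,|h|\le R.
\]
\end{proposition}

\begin{proof}
We first prove the one-sided bound
\begin{equation}\label{onesided}
\sigma(g)\left(d_0(h)-d_0(g)\right)\le C\,|h-g|.
\end{equation}
We may assume $\sigma(g)>0$. Write $g=(x,Y)$, $h=(x+z,Y+Z)$, $M:=M_g$, and $r:=|h-g|/\sigma(g)$.

The linear map $\Phi(\omega):=\omega M$, from $\so(n)$ to the $n\times(n+1)$ matrices, satisfies $|\Phi\omega|\ge\sigma(g)|\omega|$. Its adjoint is $\Phi^*P=\frac12(PM^T-MP^T)$. As $\Phi^*\Phi$ is invertible, there is $\omega$ with $\Phi^*\Phi\omega=Z/2$. The matrix $P:=\Phi\omega$ then satisfies
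\[
PM^T-MP^T=Z,\qquad |P|^2=\tfrac12\langle\omega,Z\rangle\le\frac{|P|\,|Z|}{\sigma(g)}\le r\,|P|.
\]
Writing $P=(\,v\mid -H\,)$ and using $Y^T=-Y$, we get
\[
Z=v\wedge x+HY+YH^T,\qquad |v|,|H|\le r.
\]
Therefore, with $A:=I+H$, $u:=z-Hx$, and $U:=-HYH^T-v\wedge Hx$, we have the exact identity
\[
h=\left(Ax+u,\ AYA^T+v\wedge Ax+U\right).
\]
Since $|z|\le\sigma(g)\,r\le Rr$, we have $|u|\le2Rr$ and $|U|\le3Rr^2$. We apply \eqref{translate} at the point $(Ax,AYA^T)$ and then \eqref{linear}, obtaining
\[
d_0(h)\le(1+Cr)\,d_0(g)+Cr.
\]
As $d_0$ is bounded on $\{|g|\le R\}$, this is \eqref{onesided}.

If $d_0(h)<d_0(g)$, we use $\sigma(g)\le\sigma(h)+|h-g|$, and \eqref{onesided} with $g$ and $h$ exchanged:
\[
\sigma(g)\left(d_0(g)-d_0(h)\right)\le\sigma(h)\left(d_0(g)-d_0(h)\right)+|h-g|\,d_0(g)\le C\,|h-g|.\qedhere
\]
\end{proof}

\section{Distances between rows and integrability}\label{section_int}

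Each row of a skew-symmetric matrix $\omega$ has a zero entry, so each row of $\omega M_g$ is a combination of only $n-1$ rows of $M_g$. This saves the one dimension needed for the next result.

\begin{proposition}\label{integrable}
The function $1/\sigma\colon\G\to(0,+\infty]$ is locally integrable. In particular, $\Sigma$ has Lebesgue measure zero.
\end{proposition}

\begin{proof}
For $g=(x,Y)$ and $i,k\in\{1,\dots,n\}$, let
\[
a^i_k:=\left(x_k,(Y_{kl})_{l\ne i}\right)\in\R^n
\]
be the $k$-th row of $M_g$ with the entry $Y_{ki}$ deleted. For $i\ne j$, set
\[
L_{ij}:=\spn\{a^i_k : k\ne i,j\},\qquad \rho_{ij}(g):=\dist(a^i_i,L_{ij}).
\]
Each $\rho_{ij}$ is an infimum of continuous functions of $g$, hence Borel.

Let $\omega$ attain the minimum in \eqref{def_sigma}. Since $|\omega|=1$, there are $i\ne j$ with $|\omega_{ji}|\ge1/n$. Looking only at the $j$-th row of $\omega M_g$, and recalling that $\omega_{jj}=0$, we find
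\[
\sigma(g)\ge\Big|\sum_{k\ne j}\omega_{jk}\,a^i_k\Big|\ge|\omega_{ji}|\,\rho_{ij}(g)\ge\frac{\rho_{ij}(g)}{n}.
\]
Hence $1/\sigma\le n\sum_{i\ne j}1/\rho_{ij}$, and it suffices to integrate each $1/\rho_{ij}$ over $\{|g|\le R\}$.

Up to signs, the entries of $a^i_i$ are $n$ of the coordinates of $\G$, namely those that carry the index $i$. The subspace $L_{ij}$ depends only on the other coordinates. Fix these. As $\dim L_{ij}\le n-2$, some $2$-plane in $\R^n$ is orthogonal to $L_{ij}$, and $\dist(a,L_{ij})$ is at least the norm of the projection $w$ of $a$ to that plane. Thus
\[
\int_{\{a\in\R^n:\,|a|\le R\}}\frac{\de a}{\dist(a,L_{ij})}
\le(2R)^{n-2}\int_{\{w\in\R^2:\,|w|\le R\}}\frac{\de w}{|w|}=2\pi R\,(2R)^{n-2}.
\]
The bound does not depend on the coordinates that we fixed, so Tonelli's theorem concludes the proof.
\end{proof}

\section{Counting cubes and rectifiability of spheres}\label{section_rect}

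\subsection{A covering estimate}
One estimate will give both the finiteness of $\Haus^{d-1}(\sfcc)$ and the negligibility of $\sfcc\cap\Sigma$.

\begin{proposition}\label{covering}
If $E\subseteq\G$ is closed and invariant under dilations, then
\[
\Haus^{d-1}(\sfcc\cap E)\le C\int_{\bcc\cap E}\frac{\de g}{\sigma(g)}.
\]
\end{proposition}

\begin{proof}
For $\varepsilon\in(0,1)$, consider the closed cubes $Q$ of the grid of side $\varepsilon$ that meet $\bcc\cap E$. Their union $K_\varepsilon$ lies in a ball independent of $\varepsilon$ and $E$. By Proposition~\ref{lip}, the length $\ell_Q$ of the interval $d_0(Q)$ is at most $C\varepsilon/\sigma(g)$ for every $g\in Q$. Averaging over $g\in Q$ gives
\[
\ell_Q\le C\varepsilon^{1-d}\int_Q\frac{\de g}{\sigma(g)}.
\]
Let $N(t)$ be the number of these cubes for which $t\in d_0(Q)$. Then $\int_{\R}N(t)\,\de t=\sum_Q\ell_Q$, so there is $t\in[\frac12,1]$ with
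\begin{equation}\label{count}
N(t)\le2\sum_Q\ell_Q\le C\varepsilon^{1-d}\int_{K_\varepsilon}\frac{\de g}{\sigma(g)}.
\end{equation}
These $N(t)$ cubes cover $\{d_0=t\}\cap E$, and the $4$-Lipschitz map $\delta_{1/t}$ sends this set onto $\sfcc\cap E$. Hence $\sfcc\cap E$ is covered by $N(t)$ sets of diameter at most $C\varepsilon$.

Now let $\varepsilon\to0$. The set $K_\varepsilon$ contains the compact set $\bcc\cap E$ and lies in its $C\varepsilon$-neighbourhood. By Proposition~\ref{integrable} and dominated convergence, the integral in \eqref{count} tends to the integral over $\bcc\cap E$. The claim follows from the definition of $\Haus^{d-1}$.
\end{proof}

\subsection{Final proof}\label{final}

\begin{proof}[Proof of Theorem~\ref{main}]
We apply Proposition~\ref{covering} with $E=\G$ and with $E=\Sigma$. In view of Proposition~\ref{integrable}, we get
\[
\Haus^{d-1}(\sfcc)<\infty,\qquad\Haus^{d-1}(\sfcc\cap\Sigma)=0.
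\]
It remains to cover $\sfcc\setminus\Sigma$. For each facet $F$ of the cube $[-1,1]^d$ and each integer $k\ge1$, the set $F_k:=\{p\in F:\sigma(p)\ge1/k\}$ is isometric to a compact subset of $\R^{d-1}$. On $F_k$, the function $d_0$ is bounded away from zero, and it is Lipschitz by Proposition~\ref{lip}. Therefore the map
\[
f(p):=\delta_{1/d_0(p)}(p)
\]
is Lipschitz on $F_k$. If $g\in\sfcc\setminus\Sigma$, then $p:=\delta_t(g)$ lies on some facet $F$ for some $t>0$. We have $d_0(p)=t$, so $f(p)=g$. We also have $p\notin\Sigma$, so $p\in F_k$ for some $k$. Thus the countably many sets $f(F_k)$ cover $\sfcc\setminus\Sigma$.
\end{proof}

\begin{remark}
Estimate \eqref{count} with $E=\G$ gives slightly more than finite measure: for every $\varepsilon\in(0,1)$, the sphere is covered by at most $C\varepsilon^{1-d}$ Euclidean balls of radius $\varepsilon$. In particular, its upper $(d-1)$-dimensional Minkowski content is finite.
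\end{remark}

\subsection{Comparison with the abnormal set}
The following observation is not needed above, but it relates the two proofs. By \cite[Equation~3.9]{Sard}, the abnormal set $\abn$ consists of the pairs $(x,Y)$ such that $x$ and the columns of $Y$ lie in a common subspace of $\R^n$ of codimension $2$.

\begin{remark}
For every $g=(x,Y)\in\G$, we have
\[
\sigma(g)\le\dist(g,\abn)\le2\sqrt n\,\sigma(g).
\]
Indeed, if the columns of $M_g$ are orthogonal to two independent vectors $a,b$, then $(a\wedge b)M_g=0$. So the $1$-Lipschitz function $\sigma$ vanishes on $\abn$, which gives the first inequality. For the second, let $\omega$ attain the minimum in \eqref{def_sigma}. By the normal form of skew-symmetric matrices, there is an orthogonal projection $\Pi$ of rank $2$ that commutes with $\omega$ and on whose range $\omega$ multiplies norms by a factor at least $1/\sqrt n$. Hence $|\Pi M_g|\le\sqrt n\,\sigma(g)$. The point $\left((I-\Pi)x,\,(I-\Pi)Y(I-\Pi)\right)$ belongs to $\abn$, and its distance from $g$ is at most $|\Pi M_g|+|Y\Pi|\le2|\Pi M_g|$.

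Consequently $\Sigma=\abn$, and Proposition~\ref{lip} recovers the Lipschitz bound of \cite[Proposition~5.4]{LN}, whose order is shown there to be optimal.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BL}
E.~Breuillard and E.~Le~Donne,
\emph{On the rate of convergence to the asymptotic cone for nilpotent groups and subFinsler geometry},
Proc. Natl. Acad. Sci. USA \textbf{110} (2013), 19220--19226; arXiv:1204.1613.

\bibitem{Federer}
H.~Federer,
\emph{Geometric Measure Theory},
Springer, 1969.

\bibitem{Sard}
E.~Le~Donne, R.~Montgomery, A.~Ottazzi, P.~Pansu, and D.~Vittone,
\emph{Sard property for the endpoint map on some Carnot groups},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{33} (2016), 1639--1666; arXiv:1503.03610.

\bibitem{LN}
E.~Le~Donne and L.~Nalon,
\emph{Euclidean rectifiability of sub-Finsler spheres in free-Carnot groups of step 2},
Illinois J. Math. \textbf{69} (2025), no.~3; arXiv:2403.10196.

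\bibitem{LG}
E.~Le~Donne and S.~Nicolussi~Golo,
\emph{Regularity properties of spheres in homogeneous groups},
Trans. Amer. Math. Soc. \textbf{370} (2018), 2057--2084; arXiv:1509.03881.

\bibitem{Montgomery}
R.~Montgomery,
\emph{A Tour of Subriemannian Geometries, Their Geodesics and Applications},
Math. Surveys Monogr. 91, Amer. Math. Soc., 2002.

\bibitem{RV}
M.~Rudelson and R.~Vershynin,
\emph{The Littlewood--Offord problem and invertibility of random matrices},
Adv. Math. \textbf{218} (2008), 600--633.

\bibitem{V}
R.~Vershynin,
\emph{Invertibility of symmetric random matrices},
Random Structures Algorithms \textbf{44} (2014), 135--182; arXiv:1102.0300.

\end{thebibliography}

\end{document}
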